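\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sL}{\mathsf{l}}

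\begin{document}

\title{Smooth slice surfaces, normal rulings, and Lagrangian sliceness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Legendrian knot with $\tb = 2g_4-1$ has an oriented normal ruling of genus $g_4$. In particular, every smoothly slice Legendrian knot with $\tb=-1$ has a graded ruling, a graded augmentation, and a generating family, as the conjecture of Cornwell, Ng, and Sivek on Lagrangian sliceness predicts. No ribbon hypothesis is needed. The proof bounds the bottom of the Khovanov--Rozansky homology of an arbitrary Legendrian link by a sum over its rulings. As applications, we prove the Cornwell--Ng--Sivek conjecture under a condition on the degrees of the crossings of a front, and we show that sharpness of the slice-Bennequin inequality implies quasipositivity for braids of Garside infimum at least $-1$.
\end{abstract}

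\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Rudolph's slice-Bennequin inequality \cite{Rud} says that a Legendrian knot $\Lambda\subset (S^3,\xi_{\st})$ of smooth $4$-genus $g_4(\Lambda)$ satisfies
\begin{equation}\label{eq:sB}
\tb(\Lambda)+|\rot(\Lambda)|\leq 2g_4(\Lambda)-1.
\end{equation}
If $\Lambda$ bounds an orientable Lagrangian surface in $B^4$, then $\tb(\Lambda)=2g_4(\Lambda)-1$ \cite{Cha}. Conversely, one would like to know how much symplectic structure this equality forces. For disks the expected answer is all of it.

\begin{conjecture}[\cite{CNS}; see also \cite{BZ}]\label{conj:CNS}
A smoothly slice Legendrian knot with $\tb=-1$ bounds a Lagrangian disk in $B^4$.
\end{conjecture}

Cornwell, Ng, and Sivek stated this for knot types, and the version for a fixed representative is due to Breen and Zupan. Its transverse counterpart \cite[Problem 1.70]{K3} asks whether $\overline{\slk}(K)=2g_4(K)-1$ implies that $K$ is quasipositive. The two are linked by a theorem of Mark and Tosun \cite{MT}, recalled as Theorem~\ref{thm:MT} below.

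Recent progress on these problems starts from a surface that can be seen in $S^3$ and applies convex surface theory to it. Breen and Zupan \cite{BZ} treat star-shaped ribbon disks in this way, and Iida and Suzuki \cite{IS} treat the transverse problem for embedded Seifert surfaces. Such methods say nothing about an arbitrary smooth surface in $B^4$.

They also leave open the most direct way for Conjecture~\ref{conj:CNS} to fail. A Lagrangian disk induces an augmentation of the Chekanov--Eliashberg algebra, and hence a normal ruling of the front; see \cite{CNS}. Maximality of $\tb$ alone does not produce either one \cite{Siv}. A smoothly slice Legendrian knot with $\tb=-1$ and no ruling would therefore be a counterexample. Our main result rules this out, in every genus and with no hypothesis on the surface. For a ruling $\rho$, let $\chi(\rho)$ be the number of eyes minus the number of switches; see Section~\ref{sec:background}.

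\begin{mainthm}\label{thm:main}
Let $\Lambda\subset(S^3,\xi_{\st})$ be a Legendrian knot with $\tb(\Lambda)=2g_4(\Lambda)-1$. Then every generic front of $\Lambda$ has an oriented normal ruling $\rho$ with $\chi(\rho)=1-2g_4(\Lambda)$.
\end{mainthm}

Normalize the HOMFLY polynomial by $v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}$ and $P_{\mathrm{unknot}}=1$.

\begin{maincor}\label{cor:main}
Let $K\subset S^3$ be a knot.
\begin{enumerate}
\item If $K$ is smoothly slice, then every Legendrian representative with $\tb=-1$ has a $\Z$-graded normal ruling, a $\Z$-graded augmentation over $\Z/2$, and a generating family that is linear at infinity.
\item If $\overline{\tb}(K)=2g_4(K)-1$, then the coefficient of $(vz)^{2g_4(K)}$ in $P_K$ is positive, and the HOMFLY and Kauffman bounds on $\overline{\tb}(K)$ are both sharp.
\item If $K$ is quasipositive, then the HOMFLY bound on $\overline{\tb}(K)$ is sharp if and only if $\overline{\tb}(K)=\overline{\slk}(K)$.
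\end{enumerate}
\end{maincor}

Hayden and Sabloff \cite{HS} conjectured that a knot type is Lagrangian fillable exactly when it is quasipositive and its HOMFLY bound is sharp. By (3), the polynomial can be removed from their conjecture.

\subsection{Rulings and Khovanov--Rozansky homology}

We pass from the smooth surface to the ruling through the $\mathfrak{sl}_N$ homology $H_N^{i,j}$ of Khovanov and Rozansky \cite{KR}, with $N$ large. By work of Lobb and Wu, the surface forces a nonzero class in homological degree $0$ and quantum degree at most $(N-1)\tb(\Lambda)$. The following theorem shows that all classes in this range are accounted for by rulings. We write $s(\rho)$ for the number of switches.

\begin{mainthm}\label{thm:KR}
Let $F$ be a generic front, with $c$ right cusps, of an oriented Legendrian link $\Lambda$. There is a constant $A$ such that, for all $N\geq 2$, all $i$, and all $j\leq N-A$, the dimension of $H_N^{\,i,\;j+(N-1)\tb(\Lambda)}(\Lambda)$ is at most the coefficient of $t^iq^j$ in
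\begin{equation}\label{eq:rulingsum}
\sum_{\rho}\ (tq)^{\tb(\Lambda)+\chi(\rho)}\ \frac{(1+tq^2)^{s(\rho)}}{(1-q^2)^{c}},
\end{equation}
where $\rho$ runs over the oriented normal rulings of $F$.
\end{mainthm}

The closest earlier result is Rutherford's theorem \cite{Rut} that oriented rulings compute an extreme coefficient of the HOMFLY polynomial. It identifies the value of \eqref{eq:rulingsum} at $t=-1$ with an Euler characteristic. That does not suffice here, since the class coming from the surface could cancel in the Euler characteristic. Ng \cite{Ng} and Wu \cite{Wu1} bounded $\tb$ in terms of link homology, and Wu's bound is one of our inputs. For closures of positive braids, Shende, Treumann, and Zaslow \cite{STZ} related Khovanov--Rozansky homology to a moduli space stratified by rulings. Theorem~\ref{thm:KR} is the inequality that such a stratification would give for an arbitrary front. Its proof uses no moduli spaces, only a left-to-right sweep of the front.

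\subsection{From rulings to surfaces}

We do not prove Conjecture~\ref{conj:CNS} in full. What separates Theorem~\ref{thm:main} from the conjecture is that the eyes of the ruling may clasp one another. The positive and negative clasps are equal in number, and we show in Section~\ref{sec:clasps} that if there are none, then the ruling gives an embedded symplectic surface. This settles the following cases, in which the given surface is again not assumed to be ribbon.

\begin{mainthm}\label{thm:cases}
Let $\Lambda$ be a Legendrian knot with $\tb(\Lambda)=2g_4(\Lambda)-1$. Suppose that $\Lambda$ has a front in which no two crossings have degrees $k$ and $-k$ with $k$ odd.
\begin{enumerate}
\item If $g_4(\Lambda)=0$, then $\Lambda$ is Lagrangian slice.
\item If every positive crossing of this front has degree $0$, then the transverse pushoff of $\Lambda$ is quasipositive.
\end{enumerate}
\end{mainthm}

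\begin{mainthm}\label{thm:braids}
Let $\beta\in B_n$ be a positive braid and $\Delta\in B_n$ the positive half twist. If the closure of $\beta\Delta^{-1}$ is a transverse knot with $\slk=2g_4-1$, then $\beta\Delta^{-1}$ is a quasipositive braid.
\end{mainthm}

\subsection{Organization}

Section~\ref{sec:background} fixes conventions and states the results we quote. Section~\ref{sec:admissible} introduces a class of diagrams that is larger than the class of fronts and proves the local lemmas about it. The sweep is carried out in Section~\ref{sec:sweep}, which contains the proofs of Theorem~\ref{thm:KR}, Theorem~\ref{thm:main}, and Corollary~\ref{cor:main}. Theorems~\ref{thm:cases} and~\ref{thm:braids} are proved in Section~\ref{sec:clasps}.

\section{Background}\label{sec:background}

\subsection{Fronts and rulings}

We work in $(\R^3,\ker(dz-y\,dx))$ and draw fronts in the $xz$-plane. All links are oriented. Call a crossing \emph{parallel} if its two strands both point to the right or both point to the left, and \emph{opposed} otherwise. In a front the strand of smaller slope is the overstrand, so parallel crossings are positive and opposed crossings are negative. The invariant $\tb$ is the writhe minus the number of right cusps.

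A front is \emph{generic} if its cusps and crossings, called \emph{events}, have distinct $x$-coordinates. Between consecutive events, number the positions of the strands from bottom to top. A \emph{pairing} is a partition of these positions into pairs, each consisting of one rightward and one leftward strand. Two pairs are \emph{interlaced} if exactly one member of the first lies between the members of the second.

\begin{definition}[\cite{PC,Fu,Rut}]
An \emph{oriented normal ruling} assigns a pairing to each interval between events, subject to the following rules.
\begin{enumerate}
\item The two strands that meet at a cusp are paired, and the other pairs do not change there.
\item The two strands that meet at a crossing are not paired with each other. Either the pairing changes by the transposition of their positions, or it does not change. In the second case the crossing is a \emph{switch}; this is allowed only if the crossing is parallel and the two pairs involved are not interlaced.
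\end{enumerate}
\end{definition}

Resolving all switches horizontally turns the front into a union of closed curves, the \emph{eyes}, each with two cusps and no self-crossing. If the front has $c$ right cusps, then $\chi(\rho)=c-s(\rho)$. At a crossing that is not a switch, the two pairs either become interlaced (a \emph{departure}) or stop being interlaced (a \emph{return}). Let $d_\pm$ and $r_\pm$ count the departures and returns of each sign. We have $d_++d_-=r_++r_-$, and the writhe is $s(\rho)+d_++r_+-d_--r_-$. Hence
\begin{equation}\label{eq:count}
\tb(\Lambda)+\chi(\rho)=2(d_+-r_-).
\end{equation}

A \emph{Maslov potential} assigns an integer to each arc of the front between cusps, so that at each cusp the value on the upper arc is one more than the value on the lower arc. For a knot with $\rot=0$ it exists and is unique up to a constant. The \emph{degree} of a crossing is the potential of the overstrand minus that of the understrand; it is odd exactly at the negative crossings. A ruling is \emph{$\Z$-graded} if its switches have degree $0$.

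\begin{theorem}[Rutherford \cite{Rut}]\label{thm:Rut}
For a Legendrian knot $\Lambda$, the coefficient of $v^{\tb(\Lambda)+1}$ in $P_\Lambda$ is $\sum_\rho z^{1-\chi(\rho)}$, summed over the oriented normal rulings of any generic front. Thus the HOMFLY bound $\tb(\Lambda)+1\leq\min\deg_vP_\Lambda$ is sharp if and only if such a ruling exists. In that case the Kauffman bound is sharp too.
\end{theorem}

\begin{theorem}[Mark--Tosun {\cite[Corollary 2.10]{MT}}]\label{thm:MT}
A smoothly slice Legendrian knot with $\tb=-1$ is Lagrangian slice if and only if its transverse pushoff is quasipositive.
\end{theorem}

\subsection{Khovanov--Rozansky homology}

Let $H_N^{i,j}(L)$ be the unreduced $\mathfrak{sl}_N$ homology of $L$ over $\C$, and put
\[
h_N(L)=\sum_{i,j}t^iq^j\dim H_N^{i,j}(L),\qquad [N]=q^{1-N}+q^{3-N}+\dots+q^{N-1}.
\]
We choose the signs of the gradings so that $N=2$ gives the usual Khovanov homology. Only the following four facts are used.

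\begin{itemize}
\item[(H1)] \cite{KR} The empty link has $h_N=1$, and adding a split unknot multiplies $h_N$ by $[N]$.

\item[(H2)] \cite{KR} If $L_+,L_-,L_0$ is a skein triple of diagrams and $L_s$ has a wide edge in place of the crossing, then there are short exact sequences of bigraded cochain complexes
\begin{gather*}
0\to tq^{N}C(L_s)\to C(L_+)\to q^{N-1}C(L_0)\to 0,\\
0\to q^{1-N}C(L_0)\to C(L_-)\to t^{-1}q^{-N}C(L_s)\to 0.
\end{gather*}

\item[(H3)] \cite{Wu1} If $L$ is the closure of a braid with $b$ strands and writhe $w$, then $H_N^{i,j}(L)=0$ for $j<(N-1)(w-b)-A$, where $A$ depends on the braid but not on $N$.

\item[(H4)] \cite{Gor,Lo1,Lo2,Wu2} For a knot $K$ there is a spectral sequence from $H_N(K)$ whose limit lies in homological degree $0$ and has graded dimension $q^{s_N(K)}[N]$. Here $s_N$ is a concordance homomorphism with $|s_N(K)|\leq 2(N-1)g_4(K)$. In particular,
\[
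H_N^{0,j}(K)\neq 0\quad\text{for some } j\leq (N-1)(2g_4(K)-1).
\]
\end{itemize}

Write $\preceq$ for coefficientwise inequality. The first sequence in (H2) bounds $h_N(L_+)$ in terms of $L_0$ and $L_s$, and the second bounds the homology of $L_s$ in terms of $L_-$ and $L_0$. Using the two sequences in this order and then in the opposite order gives
\begin{equation}\label{eq:rawskein}
\begin{aligned}
h_N(L_+)&\preceq t^2q^{2N}h_N(L_-)+q^{N-1}(1+tq^2)\,h_N(L_0),\\
t^2q^{2N}h_N(L_-)&\preceq h_N(L_+)+tq^{N-1}(1+tq^2)\,h_N(L_0).
\end{aligned}
\end{equation}

\section{Admissible diagrams}\label{sec:admissible}

In this section a \emph{diagram} is an oriented link or tangle diagram in the $xz$-plane on which $x$ is a Morse function with no critical point at a crossing. We call the local minima and maxima of $x$ left and right cusps. For a link diagram $D$, define
\[
\theta(D)=\mathrm{writhe}(D)-\#\{\text{right cusps of }D\},\qquad \cP(D)=q^{-(N-1)\theta(D)}\,h_N(D).
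\]
We regard $\cP(D)$ as a sequence indexed by $N$. It depends only on the link type of $D$ and the integer $\theta(D)$. For a front, $\theta=\tb$.

Suppose that $D_+,D_-,D_0$ are any diagrams of the three links in a skein triple, and that $\theta(D_\pm)=\theta(D_0)\pm1$. Then \eqref{eq:rawskein} becomes
\begin{align}
\cP(D_+)&\preceq t^2q^2\,\cP(D_-)+(1+tq^2)\,\cP(D_0),\label{eq:forward}\\
t^2q^2\,\cP(D_-)&\preceq \cP(D_+)+t(1+tq^2)\,\cP(D_0).\label{eq:backward}
\end{align}

For sequences $f,g$ indexed by $N$, write $f\lesssim g$ if there is a constant $A$ such that, for every $N$, we have $f\preceq g$ in all $q$-degrees at most $N-A$. Write $f\approx g$ if $f\lesssim g$ and $g\lesssim f$. The relation $\lesssim$ is transitive. It is preserved by sums, by multiplication by $(1-q^2)^{-1}=1+q^2+\cdots$, and by multiplication by a fixed Laurent polynomial with nonnegative coefficients. We call $D$ \emph{null} if $\cP(D)\lesssim 0$.

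\begin{definition}
A diagram is \emph{admissible} if all of its opposed crossings are negative.
\end{definition}

Parallel crossings of an admissible diagram may have either sign. If they are all positive, the diagram is a front with its cusps rounded.

\begin{lemma}\label{lem:null}
If the link of $D$ has an admissible diagram $D'$ with $\theta(D')>\theta(D)$, then $D$ is null.
\end{lemma}

\begin{proof}
Since $\cP(D)=q^{(N-1)(\theta(D')-\theta(D))}\cP(D')$, it suffices to bound the $q$-degrees in $\cP(D')$ from below, independently of $N$. We induct on the number of negative parallel crossings of $D'$.

If there are none, $D'$ is the front of a Legendrian link with $\tb=\theta(D')$. The rotation $(x,y,z)\mapsto(x,-y,-z)$ preserves $\tb$ and the oriented link type and negates $\rot$, so we may assume $\rot\leq0$. The transverse pushoff is then a closed braid \cite{Ben} with $w-b=\tb-\rot\geq\theta(D')$, and (H3) applies. If there is a negative parallel crossing, changing it and resolving it give admissible diagrams with fewer such crossings, and \eqref{eq:backward} completes the induction.
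\end{proof}

We write tangles as words read from left to right. Let $\sx_i$ be a \emph{negative} crossing of the strands in positions $i$ and $i+1$, whatever their directions. Let $\sL_i$ and $\sr_i$ be a left and a right cusp in these positions. Sliding a crossing around a cusp is a planar isotopy that preserves $\theta$, and gives
\begin{equation}\label{eq:slide}
\sx_{i+1}\sr_i=\sx_i\sr_{i+1}.
\end{equation}
An admissible diagram that contains a \emph{kink} $\sL_i\sx_i$ or $\sx_i\sr_i$ is null, because removing the kink raises $\theta$ by one.

\begin{lemma}[Opposed bigons]\label{lem:bigon}
Let $S\,\sx_i\sx_i\,T$ be a link diagram in which the two displayed crossings are opposed. If $S\,\sr_i\sL_i\,T$ is null, then
\[
t^2q^2\,\cP(S\,\sx_i\sx_i\,T)\approx\cP(S\,T).
\]
\end{lemma}

\begin{proof}
Changing the first crossing gives the link of $ST$. Resolving it gives $S\,\sr_i\sL_i\sx_i\,T$, which is the link of $S\,\sr_i\sL_i\,T$. The values of $\theta$ on $S\,\sx_i\sx_i\,T$, on $S\,\sr_i\sL_i\,T$, and on $ST$ are consecutive integers in increasing order. Apply \eqref{eq:forward} and \eqref{eq:backward}.
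\end{proof}

Next we represent pairings by tangles.

\begin{definition}
Let $\pi$ be a pairing of finitely many directed points on the line $x=x_0$. The \emph{parabolic tangle} $C(\pi)$ joins each pair, at heights $a<b$, by the arc
\[
x=x_0+(z-a)(z-b),\qquad a\leq z\leq b.
\]
All of its crossings are declared negative. The heights are taken to be generic, so that the result is a diagram.
\end{definition}

Parabolic tangles are admissible. In the coordinates $(x-z^2,z)$ the arcs are straight, so two of them cross once if their pairs are interlaced and are disjoint otherwise. The part of a parabolic tangle to the left of a generic vertical line is again a parabolic tangle.

\begin{lemma}[Mismatched cusps]\label{lem:zigzag}
Let $C$ be a parabolic tangle whose endpoints in positions $i$ and $i+1$ are oppositely directed and lie on two distinct, disjoint arcs. Then every admissible link diagram of the form $C\,\sr_i\,T$ is null.
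\end{lemma}

\begin{proof}
Take $x_0=0$. Let $P$ and $Q$ be the arcs ending in positions $i$ and $i+1$, at heights $h<h'$. Since they are not interlaced, either $h'$ is the lower end of $Q$ or $h$ is the upper end of $P$. The two cases are symmetric, and we treat the first.

The tangle $C\sr_i$ is planar isotopic to the union $C'$ of $C$ and the segment $I=\{0\}\times[h,h']$. Put $\varphi=x+\lambda|z-h|$ with $\lambda$ large. On every arc of $C$, the function $\varphi$ is strictly convex in $z$. On $I\cup Q$ it is strictly increasing in $z$. So along each component of $C'$, including $P\cup I\cup Q$, the function $\varphi$ first decreases and then increases, where either phase may be empty.

Apply the shear $(x,z)\mapsto(\varphi(x,z),z)$ to $C'$, extend each free end horizontally to the right as far as a common vertical line, and round the corners. The added segments lie in the image of $\{x>0\}$, so they create no crossings. We obtain a tangle that is planar isotopic to $C\sr_i$ and has no right cusp. It is admissible because all of its crossings are negative. Attaching $T$ gives an admissible diagram of the same link with $\theta$ larger by one, and Lemma~\ref{lem:null} applies.
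\end{proof}

The isotopy class of $C(\pi)$ can depend on the heights, because three negative crossings around a cyclically oriented triangle do not admit a Reidemeister III move. In our range of degrees this does not matter.

\begin{lemma}[Independence of heights]\label{lem:heights}
Let $C(\pi)\,T$ be an admissible link diagram. Up to $\approx$, the sequence $\cP(C(\pi)\,T)$ does not depend on the heights used to define $C(\pi)$.
\end{lemma}

\begin{proof}
The coefficients $a+b$ and $ab$ of the straightened arcs are local coordinates on the space of heights. So along a generic path of heights the arcs move like a generic family of lines. The diagram changes by planar isotopies that preserve $\theta$ and by finitely many triple point moves, which take place away from the cusps.

Cut along a vertical line just to the left of a triple point. Numbering the three strands $1,2,3$, we must show that
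\begin{equation}\label{eq:R3}
\cP(C\,\sx_1\sx_2\sx_1\,U)\approx\cP(C\,\sx_2\sx_1\sx_2\,U).
\end{equation}
Here $U$ is admissible, and $C$ is a parabolic tangle in which the three strands lie on three distinct, pairwise disjoint arcs.

Record the directions of the three strands by signs. If they are all equal, \eqref{eq:R3} is the braid relation. If exactly one outer strand differs from the other two, then it passes over both or under both, and \eqref{eq:R3} is again a Reidemeister III move. There remain the directions $(+,-,+)$ and $(-,+,-)$, for which the argument is the same. We follow the usual derivation of one oriented Reidemeister III move from another (see \cite{Pol}), with Lemma~\ref{lem:bigon} in place of the Reidemeister II move.

\vspace{2mm}
\textsc{Step 1:} \textit{Every admissible diagram $C\,\sx_2\sx_1\sx_2\,\sr_1\,V$ is null.}
\vspace{2mm}

By \eqref{eq:slide} this diagram equals $C\,\sx_2\sx_1\sx_1\,\sr_2\,V$, in which both crossings $\sx_1$ are parallel. Apply \eqref{eq:backward} at one of them. Changing it gives $C\,\sx_2\sr_2\,V$ after a Reidemeister II move. This diagram contains a kink, so it is null. Resolving the crossing gives
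\[
C\,\sx_2\sx_1\sr_2\,V=C\,\sx_2\sx_2\,\sr_1\,V.
\]
By Lemma~\ref{lem:zigzag}, both $C\,\sr_2\sL_2\sr_1\,V$ and $C\,\sr_1\,V$ are null. So the resolved diagram is null by Lemma~\ref{lem:bigon}.

\vspace{2mm}
\textsc{Step 2:} \textit{Proof of \eqref{eq:R3}.}
\vspace{2mm}

We have
\begin{align*}
\cP(C\,\sx_1\sx_2\sx_1\,U)&\approx t^2q^2\,\cP\big(C\,\sx_2(\sx_2\sx_1\sx_2)\sx_1\,U\big)\\
&= t^2q^2\,\cP\big(C\,\sx_2(\sx_1\sx_2\sx_1)\sx_1\,U\big)\\
&\approx \cP(C\,\sx_2\sx_1\sx_2\,U).
\end{align*}
The first line is Lemma~\ref{lem:bigon}, whose hypothesis holds by Lemma~\ref{lem:zigzag}. The second is a Reidemeister III move, since the directions are $\pm(+,+,-)$ after the first $\sx_2$. The third is Lemma~\ref{lem:bigon}, whose hypothesis holds by Step 1.
\end{proof}

\section{Sweeping a front}\label{sec:sweep}

Fix a generic front $F$. Let $x_0$ be a value at which there is no event, let $F_{x_0}$ be the part of $F$ in $\{x\geq x_0\}$, and let $\pi$ be a pairing of the strands at $x_0$. Put
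\[
D(x_0,\pi)=C(\pi)\,F_{x_0}.
\]
This is an admissible link diagram. By Lemma~\ref{lem:heights} we may choose the heights in $C(\pi)$ as we like.

A \emph{continuation} of $\pi$ is a sequence of pairings on $F_{x_0}$ that starts with $\pi$ and obeys the rules for an oriented normal ruling. Let $c(x_0)$ be the number of right cusps of $F_{x_0}$, and define
\[
W(x_0,\pi)=\sum_{\text{continuations of }\pi}(t^2q^2)^{\,d_+-r_-}\ \frac{(1+tq^2)^{s}}{(1-q^2)^{c(x_0)}},
\]
where $s$, $d_+$, and $r_-$ count the switches, positive departures, and negative returns in $F_{x_0}$.

\begin{proposition}\label{prop:sweep}
For all $x_0$ and $\pi$, we have $\cP(D(x_0,\pi))\lesssim W(x_0,\pi)$.
\end{proposition}

\begin{proof}
We induct on the number of events in $F_{x_0}$. If there are none, the diagram is empty and both sides equal $1$. Otherwise, suppose that the first event involves positions $i$ and $i+1$. Let $x_1$ lie just to its right, and write $T=F_{x_1}$.

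Take the heights in positions $i$ and $i+1$ very close together. This has the following effect.
\begin{itemize}
\item[$(*)$] If these positions belong to interlaced pairs, then the two arcs cross near these endpoints, with no other arc nearby. The parabolic tangle is then $C'\sx_i$, where $C'$ is the parabolic tangle with the two endpoints transposed. In $C'$ the two arcs are disjoint.
\end{itemize}
In each case below, we show that $\cP(D(x_0,\pi))$ is bounded by the recursion that $W$ satisfies.

\vspace{2mm}
\textsc{Case I:} \textit{The event is a left cusp.}
\vspace{2mm}

Let $\pi'$ be $\pi$ together with the new pair. Then $D(x_0,\pi)=D(x_1,\pi')$ and $W(x_0,\pi)=W(x_1,\pi')$.

\vspace{2mm}
\textsc{Case II:} \textit{The event is a right cusp.}
\vspace{2mm}

Suppose that $\pi$ pairs $i$ with $i+1$, and let $\pi'$ be the rest of $\pi$. Then $D(x_0,\pi)$ is $D(x_1,\pi')$ together with a crossingless circle that has one right cusp. By (H1),
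\[
\cP(D(x_0,\pi))=(1+q^2+\dots+q^{2N-2})\,\cP(D(x_1,\pi'))\preceq\frac{\cP(D(x_1,\pi'))}{1-q^2}.
\]
Otherwise $\pi$ has no continuation, and we must show that $D(x_0,\pi)$ is null. If the two pairs are interlaced, the diagram contains a kink by $(*)$. If they are not, Lemma~\ref{lem:zigzag} applies.

\vspace{2mm}
\textsc{Case III:} \textit{The event is an opposed crossing.}
\vspace{2mm}

The crossing is $\sx_i$. If $\pi$ pairs $i$ with $i+1$, then there is no continuation, and the diagram is null because it contains a kink. Otherwise let $\pi'$ be the transposed pairing, which is the only possible next step.

If the two pairs are not interlaced in $\pi$, the crossing is a negative departure. By $(*)$, we have $D(x_0,\pi)=C(\pi)\,\sx_i\,T=D(x_1,\pi')$.

If they are interlaced, the crossing is a negative return, and $D(x_0,\pi)=C(\pi')\,\sx_i\sx_i\,T$ by $(*)$. Lemma~\ref{lem:zigzag} shows that $C(\pi')\,\sr_i\sL_i\,T$ is null. So Lemma~\ref{lem:bigon} gives
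\[
\cP(D(x_0,\pi))\approx(t^2q^2)^{-1}\,\cP(D(x_1,\pi')).
\]

\vspace{2mm}
\textsc{Case IV:} \textit{The event is a parallel crossing.}
\vspace{2mm}

The crossing is positive, and its strands lie in different pairs. Let $\pi'$ be the transposed pairing.

If the two pairs are interlaced in $\pi$, the crossing must be a positive return. By $(*)$ it cancels the last crossing of $C(\pi)$ through a Reidemeister II move. Hence $\cP(D(x_0,\pi))=\cP(D(x_1,\pi'))$.

If they are not interlaced, the crossing is either a positive departure or a switch. Changing it gives $C(\pi)\,\sx_i\,T=D(x_1,\pi')$, and resolving it gives $D(x_1,\pi)$. By \eqref{eq:forward},
\[
\cP(D(x_0,\pi))\preceq t^2q^2\,\cP(D(x_1,\pi'))+(1+tq^2)\,\cP(D(x_1,\pi)).
\]

In every case the factor attached to a step is its weight in $W$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KR}]
Take $x_0$ to the left of $F$ and $\pi$ empty. Then $D(x_0,\pi)=F$ and $\theta(F)=\tb(\Lambda)$. By \eqref{eq:count}, the series $W(x_0,\pi)$ is \eqref{eq:rulingsum}.
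\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a generic front of $\Lambda$, let $A$ be the constant from Theorem~\ref{thm:KR}, and take $N\geq\max(A,2)$. Since $\tb(\Lambda)=2g_4(\Lambda)-1$, fact (H4) gives an integer $j\leq0$ with
\[
H_N^{\,0,\;j+(N-1)\tb(\Lambda)}(\Lambda)\neq0.
\]
By Theorem~\ref{thm:KR}, the monomial $t^0q^j$ occurs in the summand of \eqref{eq:rulingsum} belonging to some ruling $\rho$. Put $e=\tb(\Lambda)+\chi(\rho)$. Every monomial in this summand has the form
\[
t^{\,e+m}\,q^{\,e+2m+2m'},\qquad m,m'\geq0.
\]
So $e+m=0$ and $m+2m'=j\leq0$. This forces $m=0$ and $e=0$, which means that $\chi(\rho)=-\tb(\Lambda)=1-2g_4(\Lambda)$.
\end{proof}

\begin{remark}
The surface entered only through the bound on $s_N$. Since $s_N$ is additive, Theorem~\ref{thm:main} also holds with $g_4(K)$ replaced by the stable genus $\lim_{m}g_4(\#^mK)/m$. For example, it applies to any Legendrian knot of finite concordance order with $\tb=-1$.
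\end{remark}

\begin{lemma}\label{lem:tree}
If $\rho$ is a ruling of a Legendrian knot and $\chi(\rho)=1$, then $\rho$ is $\Z$-graded.
\end{lemma}

\begin{proof}
Form the graph with a vertex for each eye and an edge for each switch. It is connected because $\Lambda$ is a knot, and it has Euler characteristic $1$, so it is a tree. We can therefore label the lower and upper paths of each eye $P$ by integers $\mu_P$ and $\mu_P+1$ so that the two paths meeting at any switch have the same label. These labels form a Maslov potential for which every switch has degree $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (1), Theorem~\ref{thm:main} and Lemma~\ref{lem:tree} give a $\Z$-graded ruling. Such a ruling yields a $\Z$-graded augmentation over $\Z/2$ \cite{Fu} and a generating family that is linear at infinity \cite{PC,FR}. Part (2) follows from Theorems~\ref{thm:main} and~\ref{thm:Rut}.

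For (3), recall that $\overline{\tb}(K)\leq\overline{\slk}(K)\leq\min\deg_vP_K-1$, the second inequality being that of Morton and Franks--Williams. So sharpness implies $\overline{\tb}(K)=\overline{\slk}(K)$. A quasipositive knot has $\overline{\slk}(K)=2g_4(K)-1$ \cite{Rud}, so the converse follows from (2).
\end{proof}

\section{Clasps and quasipositivity}\label{sec:clasps}

Let $\rho$ be an oriented normal ruling. A maximal interval on which two given eyes are interlaced begins with a departure and ends with a return. We call these two crossings a \emph{clasp} if they have the same sign, and we give the clasp that sign. Clasps of rulings were used by Atiponrat \cite{Ati} to obstruct decomposable fillings. If there are $p$ positive and $n$ negative clasps, then $d_+-r_-=p-n$, and \eqref{eq:count} becomes
\begin{equation}\label{eq:clasps}
\tb(\Lambda)+\chi(\rho)=2(p-n).
\end{equation}

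Let $P$ and $Q$ be interlaced eyes, with paths at heights $a_P<a_Q<b_P<b_Q$. The departure and the return each occur either at an \emph{outer} gap, meaning $(a_P,a_Q)$ or $(b_P,b_Q)$, or at the \emph{middle} gap $(a_Q,b_P)$. The two paths of an eye are oppositely directed. So crossings at the two outer gaps have the same sign, and a crossing at the middle gap has the other sign. The overstrand of a crossing is the upper strand just before it and the lower strand just after it. This gives the following table. The degrees refer to a $\Z$-graded ruling in which the lower paths have potentials $\mu_P$ and $\mu_Q$.
\begin{equation}\label{eq:table}
\begin{array}{l|cc}
 & \text{outer gap} & \text{middle gap}\\ \hline
\text{departure} & P\text{ over, degree }\mu_P-\mu_Q & \ Q\text{ over, degree }\mu_Q-\mu_P-1\\
\text{return} & Q\text{ over, degree }\mu_Q-\mu_P & \ P\text{ over, degree }\mu_P-\mu_Q+1
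\end{array}
\end{equation}
Thus the two crossings fail to form a clasp exactly when the same eye is on top at both. In a $\Z$-graded ruling, the two crossings of a clasp have opposite degrees.

\begin{proposition}\label{prop:claspfree}
If a front of $\Lambda$ has an oriented normal ruling without clasps, then the transverse pushoff of $\Lambda$ is quasipositive.
\end{proposition}

\begin{proof}
Let $E$ be the Legendrian link obtained by resolving all switches. Its components are the eyes. While two eyes $P$ and $Q$ are interlaced, write $P\succ Q$ if $P$ was on top at the departure. By hypothesis, $P$ is then on top at the return as well.

\vspace{2mm}
\textsc{Step 1:} \textit{The relation $\succ$ never has a cycle of length three.}
\vspace{2mm}

Three pairwise interlaced eyes $P_1,P_2,P_3$ can be numbered so that their paths have heights $a_1<a_2<a_3<b_1<b_2<b_3$. None of them can reach a cusp while it is interlaced. So there is both a previous and a next crossing between two of these six paths, and each involves two paths that are adjacent in the list.

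Suppose that $P_1\succ P_2\succ P_3\succ P_1$. Of any two adjacent paths, the lower one belongs to the greater eye. The next crossing is a return at which the upper path is on top, which is a contradiction. Suppose instead that $P_1\prec P_2\prec P_3\prec P_1$. Of any two adjacent paths, the upper one now belongs to the greater eye. The previous crossing was a departure whose overstrand became the lower path, which is again a contradiction.

\vspace{2mm}
\textsc{Step 2:} \textit{The link $E$ is smoothly an unlink.}
\vspace{2mm}

We claim that the part of $E$ to the left of any generic vertical line is isotopic, relative to its endpoints, to the split union of an unlink and a tangle of parabolic arcs whose crossings are determined by $\succ$. By Step 1, every triple point move on such a tangle is a Reidemeister III move. So its isotopy class does not depend on the heights, and we may choose them as in $(*)$.

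The claim now follows by induction on the events. A left cusp adds an arc. A departure adds a crossing next to the boundary, with the overstrand prescribed by $\succ$. A return cancels the crossing next to the boundary by a Reidemeister II move, because the same eye is on top at both. A right cusp closes an arc with no crossings into a split unknot. To the right of the last event, the claim says that $E$ is an unlink.

\vspace{2mm}
\textsc{Step 3:} \textit{Restore the switches.}
\vspace{2mm}

Each eye has $\tb=-1$ and $\rot=0$. Unlinks are transversely simple \cite{BW}, so the pushoff of $E$ is the closure of a trivial braid. It bounds disjoint symplectic disks in $B^4$.

At a switch the two strands are parallel. A rightward strand is positively transverse when $y<dz/dx$, and this condition persists when $y$ is decreased. For leftward strands it persists when $y$ is increased. After pushing both strands far in this direction, the pushoffs of $E$ and $\Lambda$ agree outside small neighborhoods of transverse arcs, one for each switch. Inside these they are the $2$-braids $1$ and $\sigma_1$. Adding a positive crossing in this way is realized by a symplectic saddle cobordism \cite[\S2]{EG}. So the pushoff of $\Lambda$ bounds a symplectic surface in $B^4$, and it is quasipositive by the theorem of Boileau and Orevkov \cite{BO}; see also \cite[\S2]{MT}.
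\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
By \eqref{eq:sB} we have $\rot(\Lambda)=0$, so degrees are defined. Let $\rho$ be the ruling given by Theorem~\ref{thm:main}. It is $\Z$-graded, by Lemma~\ref{lem:tree} in case (1) and by hypothesis in case (2). By \eqref{eq:table}, a negative clasp would consist of two crossings of opposite odd degrees, so $n=0$. Since $\chi(\rho)=-\tb(\Lambda)$, equation \eqref{eq:clasps} gives $p=0$. Proposition~\ref{prop:claspfree} shows that the pushoff of $\Lambda$ is quasipositive. In case (1), Theorem~\ref{thm:MT} then shows that $\Lambda$ is Lagrangian slice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braids}]
Write $\beta$ as a positive word of length $\ell$. Build a front from $n$ nested left cusps with their upper strands directed to the right, followed by $\beta$ on the upper $n$ strands. Close it on the right by $n$ nearby vertical translates of one right cusp, so that position $k$ is joined to position $n+k$.

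The closing tangle is a braid with respect to the coordinate $z$. Any two of its strands cross once, at an opposed and therefore negative crossing, so this braid is $\Delta^{-1}$. The front thus represents the closure of $\beta\Delta^{-1}$, and
\[
\tb=\ell-\tbinom n2-n=\slk=2g_4-1.
\]

By Theorem~\ref{thm:main} the front has an oriented ruling. The closing tangle contains no switch, so across $\beta$ the pairing changes from $k\leftrightarrow 2n+1-k$ to $k\leftrightarrow n+k$. The letters of $\beta$ that are not switches therefore multiply to the longest element of $S_n$. They contain a reduced word for that element as a subword, and this subword represents $\Delta$.

Inserting a generator into a braid word multiplies the braid on the left by a conjugate of that generator. Since $\beta$ is obtained from a word for $\Delta$ by such insertions, $\beta\Delta^{-1}$ is a product of conjugates of generators.
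\end{proof}

\end{document}
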